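\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\plax}{\mathbf{Plax}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\HP}{\mathbf{HP}}
\newcommand{\Sylv}{\mathbf{Sylv}}
\newcommand{\HS}{\mathbf{HS}}
\newcommand{\MS}{\mathbf{MS}}
\newcommand{\cont}{\operatorname{Cont}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\N}{\operatorname{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{note}[thm]{Note}
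\numberwithin{equation}{section}

\title{Power quotients of plactic-like monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abram, Hivert, Mitchell, Novelli and Tsalakou determined the quotients of the
plactic, Chinese, hypoplactic, sylvester, hyposylvester and metasylvester
monoids by the relations $a^{\sigma(a)}=a$. We give a short proof of their
classification directly from the defining relations. One absorption identity
yields explicit plactic and Chinese normal forms for all $\sigma$ at once, and
one confluence check handles the other four monoids. The cardinalities,
idempotents and isomorphism types follow, including the sylvester and
metasylvester counts that were left open.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\A$ be a finite totally ordered alphabet. The \emph{plactic monoid}
$\plax(\A)$, which comes from Schensted's insertion algorithm~\cite{S,LS}, is
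presented by Knuth's relations~\cite{K}
\begin{equation}\label{eq-knuth}
acb=cab\quad(a\le b<c),\qquad bac=bca\quad(a<b\le c).
\end{equation}
Abram and Reutenauer~\cite{AR} showed that making the generators idempotent
produces a finite monoid, the \emph{stylic monoid}. Abram, Hivert, Mitchell,
Novelli and Tsalakou~\cite{AHMNT} extended this to arbitrary powers and to five
related monoids, after announcing some of the results in~\cite{AHMNT24}. Our
purpose is to give a simpler proof of their classification.

\subsection{The plactic-like monoids}

The \emph{Chinese monoid} $\Ch(\A)$ of~\cite{DK,CEKNH} is presented by
\begin{equation}\label{eq-chinese}
cba=cab=bca\qquad(a\le b\le c).
\end{equation}
The \emph{hypoplactic}~\cite{KT,N}, \emph{hyposylvester}~\cite{NT},
\emph{sylvester}~\cite{HNT} and \emph{metasylvester}~\cite{NT} monoids are
presented by relations $U\,xy\,V=U\,yx\,V$, where $x<y$ are letters and the
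words $U,V$ satisfy the respective conditions
\begin{equation}\label{eq-swaps}
\begin{array}{ll}
\HP(\A):&\text{$V$ has a letter in $[x,y)$, or $U$ has a letter in $(x,y]$;}\\
\HS(\A):&\text{$V$ has a letter in $[x,y)$, or $U$ has a letter in $(x,y)$;}\\
\Sylv(\A):&\text{$V$ has a letter in $[x,y)$;}\\
\MS(\A):&\text{$V$ contains $x$, or $U$ and $V$ have a common letter in $(x,y)$.}
\end{array}
\end{equation}

\subsection{Their power quotients}

Let $\M(\A)$ be one of these six monoids and let $\sigma:\A\to\NN_{\ge2}$.
Adding the relations $a^{\sigma(a)}=a$ for $a\in\A$ defines the \emph{power
quotient} $\M(\A,\sigma)$. Put $e_a=a^{\sigma(a)-1}$, and let $e$ be the
morphism of $\A^*$ that sends each $a$ to $e_a$. We read a set of letters as an
increasing word, and take products over such a set in increasing order.

The main result of~\cite{AHMNT} is stated there one monoid at a time and
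indexed in its Table~1. We collect it in the next two theorems. Roughly,
\emph{type~1} means that $\M(\A,\sigma)$ embeds in the product of its
commutative quotient and its quotient by $a^2=a$. \emph{Type~2} means that
$\M(\A)$ has representatives that are compatible with doubling a letter. The
exact definitions are recalled in Section~\ref{sec-types}.

\begin{thm}\label{thm-main}
Every element of $\M(\A,\sigma)$ is represented by exactly one of the following
words, where the exponents range over $1\le k_b<\sigma(b)$.
\begin{enumerate}[(i)]
\item For $\plax$: the words $e(R_r\cdots R_2)\prod_{b\in R_1}b^{k_b}$, where
$R_1,\dots,R_r$ are nonempty subsets of $\A$ with
$R_{i+1}\subseteq R_i\setminus\{\min R_i\}$. The case $r=0$ gives the empty
word.
\item For $\Ch$: the words $\prod_{b\in\B}\bigl(b^{k_b}e_{f(b)}\bigr)$, where
$\B\subseteq\A$ and $f:\B\to\B$ is order-preserving with $f(b)\le b$ for all
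$b$.
\item For $\HP$, $\HS$, $\Sylv$ and $\MS$: the words that are lexicographically
largest in their $\M(\A)$-class and have no factor $a^{\sigma(a)}$.
\end{enumerate}
The monoids $\plax$, $\Ch$ and $\HP$ are of type~1, and the four monoids in
{\rm(iii)} are of type~2.
\end{thm}

For the enumeration, let $J_n$ be the set of sequences $(j_1,\dots,j_n)$ of
nonnegative integers such that $m_i:=i-(j_1+\dots+j_i)$ is positive for all
$1\le i\le n$. Set $w(s,0)=1$, and $w(s,j)=(s-1)s^{j-1}$ for $j\ge1$.

\begin{thm}\label{thm-count}
Let $\B=\{b_1<\dots<b_n\}\subseteq\A$ be nonempty and put $s_i=\sigma(b_i)$.
The elements and the idempotents of $\M(\A,\sigma)$ whose set of letters is
$\B$ are counted by Table~\ref{table-summary}. Moreover,
$\M(\A,\sigma)\cong\M(\A,\tau)$ only if $\sigma=\tau$.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllll}
\toprule
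Monoid & Types & Elements, divided by $\prod_i(s_i-1)$ & Idempotents & Section\\
\midrule
$\plax$ & 1 & the $n$-th Bell number & $1$ & \ref{sec-plax}\\
$\Ch$ & 1 & the $n$-th Catalan number & $1$ & \ref{sec-chinese}\\
$\HP$ & 1, 2 & $2^{n-1}$ & $1$ & \ref{sec-four}\\
$\HS$ & 2 & $\prod_{i\ge2}(s_i+1)$ & $\prod_{i\ge2}s_i$ & \ref{sec-four}\\
$\Sylv$ & 2 & $\sum_{j\in J_n}\prod_i s_i^{j_i}$
  & $\sum_{j\in J_n}\prod_i w(s_i,j_i)$ & \ref{sec-four}\\
$\MS$ & 2 & $\sum_{j\in J_n}\prod_i m_i\,w(s_i,j_i)$
  & $\sum_{j\in J_n}\prod_i w(s_i,j_i)$ & \ref{sec-four}\\
\bottomrule
\end{tabular}
\caption{The counts for a fixed nonempty set of letters $\B$. For the totals,
sum over $\B$ and add $1$ for the identity.}
\label{table-summary}
\end{table}

For $\Sylv$ and $\MS$, the elements are counted in~\cite{AHMNT} only for
constant $\sigma$, and the idempotents only for $\sigma=2$. Our formulas cover
every $\sigma$, although they are sums rather than closed forms.

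The proof in~\cite{AHMNT} treats the plactic and Chinese monoids in three
stages. It starts from the case $\sigma=2$, which is taken from~\cite{AR} for
$\plax$ and derived from the staircase insertion of~\cite{CEKNH} for $\Ch$. It
then lifts derivations from $\sigma=2$ to general $\sigma$. Finally, gathering
lemmas move exponents between the occurrences of a letter. The other four
monoids are treated separately, each through the known tableaux or trees that
represent it.

Here the three stages are replaced by one induction for $\plax$ and one for
$\Ch$, each valid for all $\sigma$. The description of the stylic monoid is then
a special case instead of an ingredient. The other four monoids are treated
together, and no tableau or tree model is needed. The only result quoted in the
proof of Theorem~\ref{thm-main} is Newman's lemma. The objects and invariants
that we use are not new, and we give their origin where they appear. We do not
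revisit the further results of~\cite{AHMNT} specific to $\sigma=2$, such as
those on Green's relations and insertion algorithms.

\subsection{Outline}

Section~\ref{sec-notation} fixes the notation. Section~\ref{sec-types} recalls
the two types and proves one tool for each, followed by a criterion for
non-isomorphism. The plactic monoid is treated in Section~\ref{sec-plax}, the
Chinese monoid in Section~\ref{sec-chinese}, and the remaining four in
Section~\ref{sec-four}.

\section{Notation and basic definitions}\label{sec-notation}

\paragraph{Words}
The \emph{content} $\cont(W)$ of a word $W$ is its set of letters, and $|W|_a$
counts the occurrences of $a$ in $W$. A \emph{factor} occupies consecutive
positions, while a \emph{subword} need not. An \emph{ascent} is a factor $xy$
with $x<y$, and a \emph{run} is a maximal factor of the form $a^k$. The
\emph{$(a,i)$-expansion} of $W$ doubles its $i$-th letter $a$. An
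\emph{inflation} of $W$ is the result of any number of expansions.

\paragraph{Monoids}
The relations of every monoid $\M(\A)$ below preserve all the numbers $|W|_a$.
We write $\equiv$ for equality in the quotient $\M(\A,\sigma)$ under discussion,
and $\M(\A,2)$ when $\sigma$ is constantly $2$. Thus
$ae_a=e_aa\equiv a$ and $e_ae_a\equiv e_a$. An \emph{invariant} is a function on
words that is constant on $\equiv$-classes.

Let $\Com(\A)$ be the free commutative monoid. The image $\ev_\sigma(W)$ of $W$
in $\Com(\A,\sigma)$ is an invariant. It records $\cont(W)$ and the residue of
each $|W|_b$ modulo $\sigma(b)-1$. In particular, if $WW\equiv W$, then
$\sigma(b)-1$ divides $|W|_b$ for every $b$.

\paragraph{Rewriting}
We use \emph{Newman's lemma}~\cite{Newman} in the following form. Suppose that a
relation $\to$ has no infinite chain, and that any two immediate successors of
an element have a common descendant. Then each class of the equivalence
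generated by $\to$ contains exactly one \emph{irreducible} element, that is, one
element with no successor.

\section{The \texorpdfstring{$\sigma$}{sigma}-Quotients and the Two Types}
\label{sec-types}

\subsection{Type 1 Monoids}

\begin{defi}[\cite{AHMNT}]
The monoid $\M(\A)$ is of \emph{type 1} if, for every $\sigma$, the natural
morphism $\phi_\sigma:\M(\A,\sigma)\to\M(\A,2)\times\Com(\A,\sigma)$ is
injective.
\end{defi}

The image of $\phi_\sigma$ is always the set of pairs of equal content. Indeed,
inflating a word fixes its class in $\M(\A,2)$ and adjusts the residues at will.
For a monoid of type~1, two inflations of one word are therefore equivalent as
soon as they have the same $\ev_\sigma$. So it does not matter that the
representatives chosen in~\cite{AHMNT} carry their exponents in other places
than those of Theorem~\ref{thm-main}(i) and (ii).

Both \eqref{eq-knuth} and \eqref{eq-chinese} include the relations assumed in
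the next lemma.

\begin{lemma}[Absorption Lemma]\label{lem-absorb}
Suppose that $bab=bba$ and $aba=baa$ in $\M(\A)$ for all $a<b$. Then
\begin{align}
yV&\equiv yVe_y\equiv e_yVy &&\text{if all letters of $V$ are at most $y$,}
\label{eq-absorb}\\
Vy&\equiv e_yVy\equiv yVe_y &&\text{if all letters of $V$ are at least $y$.}
\label{eq-absorb-dual}
\end{align}
\end{lemma}

\begin{proof}
For $x\le y$, the letter $y$ commutes with $yx$, and hence with $e_yx$.
Therefore $e_yxe_y\equiv e_ye_yx\equiv e_yx$. For a nonempty $V=x_1\cdots x_n$
this gives $e_yV\equiv(e_yx_1)\cdots(e_yx_n)$. So $e_yV$ commutes with $y$ and
with $e_y$, which is also true when $V$ is empty. Since $yV\equiv y\cdot e_yV$,
we obtain \eqref{eq-absorb}. Reversing the words and the order of $\A$ gives
\eqref{eq-absorb-dual}.
\end{proof}

For $\sigma=2$ this is the deletion rule of Kiselman's semigroup~\cite{KM}. For
the Chinese monoid it appears, in the form $y^2V\equiv yVy$, among the lemmas
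of~\cite[Section~5.3]{AHMNT}. We shall see that it leads directly to the normal
forms.

\subsection{Type 2 Monoids}

\begin{defi}[\cite{AHMNT}]
Call a word $E$ \emph{regrouped} if, for all $a$ and $i$, the $i$-th and
$(i+1)$-st letters $a$ are adjacent in $E$ whenever they are adjacent in some
word of its $\M(\A)$-class. The monoid $\M(\A)$ is of \emph{type 2} if every
class contains a regrouped word, and the map sending a word to the
lexicographically largest regrouped word of its class commutes with every
$(a,i)$-expansion.
\end{defi}

\begin{defi}
A \emph{swap monoid} is a monoid presented by a set of \emph{moves}
$U\,xy\,V\to U\,yx\,V$, with $x<y$, that has two properties.
\begin{enumerate}[(S1)]
\item For fixed $x<y$, whether $U\,xy\,V\to U\,yx\,V$ is a move depends only on
the sets $\cont(U)\cap(x,y]$ and $\cont(V)\cap[x,y)$, and it remains a move when
these sets are enlarged.
\item If $U\,xy\,V\to U\,yx\,V$ is a move and $z>y$, then
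$U\,xz\,V\to U\,zx\,V$ is a move.
\end{enumerate}
A word is \emph{normal} if it is irreducible under the moves and has no factor
$a^{\sigma(a)}$.
\end{defi}

By (S1), the equivalence generated by the moves is already a congruence.

\begin{thm}\label{thm-swap}
Let $\M(\A)$ be a swap monoid. Its irreducible words are the lexicographically
largest words of their classes, it is of type~2, and every element of
$\M(\A,\sigma)$ is represented by exactly one normal word.
\end{thm}

\begin{proof}
\emph{Confluence.} Moves increase a word lexicographically, so they terminate.
Two moves at disjoint positions commute by (S1). If two moves overlap, the word
is $U\,xyz\,V$ with $x<y<z$. By (S1), the letter $z$ plays no role in the first
move and $x$ plays none in the second. So $xy$ and $yz$ can each be swapped when
placed between $U$ and $V$, and by (S2) so can $xz$. By (S1) these swaps remain
possible in the presence of the third letter. Between $U$ and $V$ we thus have
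\[
yxz\to yzx\to zyx\qquad\text{and}\qquad xzy\to zxy\to zyx.
\]
By Newman's lemma, the class of $W$ has a unique irreducible word $G(W)$. The
largest word of the class is irreducible, so it is $G(W)$.

\emph{Expansions.} Write $W^+$ for the $(a,i)$-expansion of $W$. Moves never
exchange equal letters. Hence, by (S1), a move $W\to X$ gives one or two moves
leading from $W^+$ to $X^+$. Also, if $X$ is irreducible then so is $X^+$.
Indeed, every ascent $xy$ of $X^+$ comes from one of $X$, and the doubling can
only add $x$ to the content on its left or $y$ to the content on its right,
which (S1) ignores. Therefore
\begin{equation}\label{eq-expand}
G(W^+)=G(W)^+.
\end{equation}
If the $i$-th and $(i+1)$-st letters $a$ are adjacent in $W$, then $W=X^+$ for
some $X$, so they are adjacent in $G(W)=G(X)^+$. Thus $G(W)$ is regrouped, and
\eqref{eq-expand} says that $\M(\A)$ is of type~2.

\emph{Normal forms.} Let $\red$ replace each run $a^n$ by $a^k$, where
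$1\le k<\sigma(a)$ and $\sigma(a)-1$ divides $n-k$. By \eqref{eq-expand}, the
word $\red G(W)$ is an invariant. It is equivalent to $W$. It is normal, because
a move on it would give a move on its inflation $G(W)$. Finally, it equals $W$
when $W$ is normal.
\end{proof}

The last step is the argument of~\cite[Section~3.4]{AHMNT}. That paper also
follows an expansion along a sequence of moves for $\HS$ and $\MS$, relying
on~\cite{NT} for the canonical words. Complete rewriting systems for individual
monoids of this family are known; see for instance~\cite{CGM}. The conditions
(S1) and (S2) isolate what is needed to treat all four at once.

\subsection{Isomorphisms}

As in~\cite[Section~3.5]{AHMNT}, we first pass to contents. We then recover the
order of $\A$ from the idempotents.

\begin{lemma}\label{lem-iso}
Suppose that, for every $\sigma$ and all $a<b$, the element $e_be_a$ of
$\M(\A,\sigma)$ is idempotent and $e_ae_b$ is not. Then
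$\M(\A,\sigma)\cong\M(\A,\tau)$ only if $\sigma=\tau$.
\end{lemma}

\begin{proof}
Let $\psi$ be an isomorphism. The map
$\B\mapsto\bigcup_{b\in\B}\cont(\psi(b))$ preserves inclusion and sends
$\cont(u)$ to $\cont(\psi(u))$. The same construction applied to $\psi^{-1}$
gives its inverse, so it is induced by a permutation $\pi$ of $\A$.

The elements of content $\{a\}$ form a group of order $\sigma(a)-1$ with
identity $e_a$, and $\psi$ maps this group onto the one of content
$\{\pi(a)\}$. Hence $\sigma(a)=\tau(\pi(a))$ and $\psi(e_a)=e_{\pi(a)}$. By
hypothesis $\pi$ is then increasing, so it is the identity.
\end{proof}

\section{The \texorpdfstring{$\sigma$}{sigma}-Plactic Monoids}\label{sec-plax}

\subsection{Normal Forms}

We use two definitions from~\cite[Section~6]{AR}. An \emph{$\N$-tableau} is a
sequence of rows $(R_1,\dots,R_r)$ as in Theorem~\ref{thm-main}(i). The map
$\delta:\A^*\to\A^*$ fixes the empty word and satisfies $\delta(Wx)=\delta(W)y$,
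where $y$ is the least letter of $W$ greater than $x$. If there is no such
letter, then $\delta(Wx)=\delta(W)$.

The letters of $\delta(W)$ are letters of $W$ other than the least one. So the
nonempty sets $R_i=\cont(\delta^{i-1}(W))$ form an $\N$-tableau $\N(W)$. Let
$\overline W$ denote the weakly increasing rearrangement of $W$.

\begin{prop}\label{prop-plax}
In $\plax(\A,\sigma)$, every word $W$ satisfies
\begin{equation}\label{eq-plax}
W\equiv e(\delta(W))\,\overline W\equiv e(R_r\cdots R_2)\,\overline W,
\qquad\text{where }(R_1,\dots,R_r)=\N(W).
\end{equation}
\end{prop}

\begin{proof}
We prove the first equivalence by induction on the length, appending a letter
$x$ to $W$. If no letter of $W$ exceeds $x$, then $\overline Wx=\overline{Wx}$.
Otherwise write $\overline W=PyQ$, where $y$ is the first letter greater than
$x$. As in Schensted's row bumping, the second Knuth relation moves $x$ to the
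left through $Q$, and the first moves $y$ to the left through $P$. With
\eqref{eq-absorb}, this gives the induction step:
\[
\overline Wx=PyQx\equiv PyxQ\equiv yPxQ\equiv e_yPxyQ=e_y\overline{Wx}.
\]

Now apply the first equivalence to a word of the form $e(U)$. By the definition
of $\delta$, the word $\delta(e(U))$ is an inflation of $\delta(U)$. Since the
$e_a$ are idempotent, we get $e(U)\equiv e(\delta(U))\,e(\cont(U))$. Taking
$U=\delta(W),\delta^2(W),\dots$ in turn proves the second equivalence.
\end{proof}

For example, $\delta(cdab)=cc$ and $\delta(cc)$ is empty, so
$cdab\equiv e_c\,abcd$ for every $\sigma$.

\subsection{Quotient Type}

For an interval $I$ of $\A$, let $d_W(I)$ be the greatest length of a strictly
decreasing subword of $W$ with letters in $I$. These numbers are the entries of
Aird and Ribeiro's faithful tropical representation of the stylic
monoid~\cite{AiR}. The next lemma is therefore essentially theirs, but it has a
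short direct proof.

\begin{lemma}\label{lem-d}
The function $d_W$ is an invariant. If $W$ is an inflation of $R_r\cdots R_1$,
where $(R_1,\dots,R_r)$ is an $\N$-tableau, then $d_W$ determines this tableau.
\end{lemma}

\begin{proof}
Inflation does not change $d_W$. A Knuth relation exchanges $ac$ and $ca$, so it
can only destroy a strictly decreasing subword that uses both letters of $ca$.
In such a subword, replace $ca$ by $cb$ when passing from $cab$ to $acb$, and by
$ba$ when passing from $bca$ to $bac$. The result is strictly decreasing, and
$b$ lies in every interval containing $a$ and $c$. Thus $d_W$ is an invariant.

Let $g_k(a)$ be the least $c$ such that $d_W([a,c])\ge k$, if there is one. We
claim that $R_k$ is the set of values of $g_k$, where $R_k=\varnothing$ for
$k>r$. A strictly decreasing subword $x_k\cdots x_1$ of $W$ takes at most one
letter from each row. The rows are nested, so $x_i\in R_i$ for all $i$. Hence
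the values of $g_k$ lie in $R_k$.

Conversely, let $c_k\in R_k$. For $i=k-1,\dots,1$, let $c_i$ be the largest
letter of $R_i$ below $c_{i+1}$, which exists as $c_{i+1}>\min R_i$. Then
$c_k\cdots c_1$ is a subword of $W$. Let $x_k\cdots x_1$ be any strictly
decreasing subword with $x_1\ge c_1$. If $x_i\ge c_i$, then $x_{i+1}$ is a
letter of $R_i$ above $c_i$, so $x_{i+1}\ge c_{i+1}$. Thus $x_k\ge c_k$, and
$g_k(c_1)=c_k$.
\end{proof}

The chains $c_k,\dots,c_1$ run down the columns of what Stein~\cite{St} calls
the tight positioning of the tableau.

\begin{thm}\label{thm-plax}
Theorem~\ref{thm-main}(i) holds, the class of $W$ is determined by $d_W$ and
$\ev_\sigma(W)$, and $\plax(\A)$ is of type~1.
\end{thm}

\begin{proof}
Reducing the exponents of $\overline W$ in \eqref{eq-plax} shows that $W$ is
equivalent to a listed word. The invariants $d$ and $\ev_\sigma$ recover the
tableau and the exponents of a listed word, which proves the first two
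assertions. Since $d$ is also an invariant for $\sigma=2$, the pair
$\phi_\sigma(W)$ determines $d_W$ and $\ev_\sigma(W)$.
\end{proof}

\subsection{Cardinality, Idempotents and Isomorphisms}

Write $e_\B=e_{b_n}\cdots e_{b_1}$ for $\B=\{b_1<\dots<b_n\}$.

\begin{cor}\label{cor-plax}
The idempotents of $\plax(\A,\sigma)$ are the $e_\B$ with $\B\subseteq\A$, and
Theorem~\ref{thm-count} holds for $\plax$.
\end{cor}

\begin{proof}
As observed in~\cite{AR}, the $\N$-tableaux with $R_1=\B$ correspond to the set
partitions of $\B$: the blocks, ordered by their minima, are the sets
$R_i\setminus R_{i+1}$. This gives the cardinality.

If $W$ is an idempotent of nonempty content $\B$, then $W\equiv W^{|\B|}$. Hence
$d_W(I)=|\B\cap I|$ for all $I$, and $\ev_\sigma(W)=\ev_\sigma(e_\B)$. Both
$e_\B$ and its square have these same invariants, so $e_\B$ is the unique
idempotent of content $\B$. For $a<b$, the invariant $d$ separates $e_ae_b$ from
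$e_be_a$, so Lemma~\ref{lem-iso} applies.
\end{proof}

\section{The \texorpdfstring{$\sigma$}{sigma}-Chinese Monoids}
\label{sec-chinese}

\subsection{Normal Forms}

\begin{lemma}\label{lem-sort}
Let $V'$ be a rearrangement of $V$. In $\Ch(\A,\sigma)$ we have $zV\equiv zV'$
if all letters of $V$ are at most $z$, and $Va\equiv V'a$ if all letters of $V$
are at least $a$.
\end{lemma}

\begin{proof}
The relation $cba=cab$ says that $zxy\equiv zyx$ for all $x,y\le z$. If the
letters of $U$ are also at most $z$, then \eqref{eq-absorb} gives
\[
zUxy\equiv zUe_zxy\equiv zUe_zyx\equiv zUyx.
\]
So any two adjacent letters of $V$ can be exchanged. The second statement
follows in the same way from $cba=bca$ and \eqref{eq-absorb-dual}.
\end{proof}

For $b\in\A$, consider the suffix of $W$ that starts at its first letter
$\ge b$. Let $f_W(b)$ be the least letter of this suffix, or $\infty$ if $W$ has
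no letter $\ge b$. The restriction of $f_W$ to $\cont(W)$ is order-preserving
and satisfies $f_W(b)\le b$. It is the \emph{2-Chinese function} of $W$, which
is computed by an equivalent formula in~\cite[Section~5.2.3]{AHMNT}, after the
case $\sigma=2$ has been settled. We take it as the starting point.

\begin{prop}\label{prop-chinese}
In $\Ch(\A,\sigma)$, every word $W$ satisfies
\begin{equation}\label{eq-ch}
W\equiv\prod_{b\in\cont(W)}\bigl(b^{|W|_b}\,e_{f_W(b)}\bigr).
\end{equation}
\end{prop}

\begin{proof}
We use induction on $|\cont(W)|$, the empty word being trivial. Let $z$ be the
largest letter of $W$, and write $W=UzV$ with no $z$ in $U$. Put $k=|W|_z$ and
$a=f_W(z)=\min\cont(zV)$. Let $D$ list the letters of $V$ other than $z$, with
their multiplicities, in weakly decreasing order. The word $z^kD$ ends with $a$,
so the two halves of Lemma~\ref{lem-sort} give
\[
W\equiv Uz^kD\equiv Uz^kDe_a\equiv UD\cdot z^ke_a.
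\]
To conclude by induction, we need $f_{UD}(b)=f_W(b)$ for $b\in\cont(UD)$. If $U$
has a letter $\ge b$, the two suffixes concerned are $U'D$ and $U'zV$ for the
same nonempty suffix $U'$ of $U$. If not, then $b$ occurs in $D$, and the
suffixes are $D$ and $zV$. In both cases they have the same least letter.
\end{proof}

For example, $badcb\equiv ae_a\cdot b^2e_a\cdot ce_b\cdot de_b$ for every
$\sigma$.

\subsection{Quotient Type}

\begin{thm}\label{thm-chinese}
Theorem~\ref{thm-main}(ii) holds, the pair $(f_W,\ev_\sigma(W))$ is an invariant
that determines the class of $W$, and $\Ch(\A)$ is of type~1.
\end{thm}

\begin{proof}
The function $f_{PXQ}$ depends on the factor $X$ only through $\cont(X)$ and
$f_X$. If $X$ is a side of a relation \eqref{eq-chinese} or $a^{\sigma(a)}=a$,
then $f_X(t)$ equals $\min\cont(X)$ for $t\le\max\cont(X)$, and $\infty$
otherwise. The sides of a relation have equal content, so $f_W$ is an invariant
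for every $\sigma$.

By \eqref{eq-ch}, every word is equivalent to a listed word
$W=\prod_{b\in\B}(b^{k_b}e_{f(b)})$. In this word, the first letter $\ge b$
opens the factor indexed by $b$, and the least letter from there on is $f(b)$.
So $f_W$ recovers $f$, while $\ev_\sigma(W)$ recovers $\B$ and the $k_b$. This
proves the first two assertions. The third follows because $f_W$ is also an
invariant for $\sigma=2$.
\end{proof}

\begin{note}
The shortlex forms for $\sigma=2$ found in~\cite{AHMNT} can be read off as well.
Given $f:\B\to\B$ as above, with values $a_1<\dots<a_r$, put
$c_i=\max f^{-1}(a_i)$. Let $K_i=c_ia_i$ if $a_i<c_i$, and $K_i=c_i$ otherwise.
Let $F_i$ be the set of letters of $f^{-1}(a_i)$ that occur in no $K_j$. Then
$S=F_1K_1\cdots F_rK_r$ is the row word of their 2-Chinese staircase, and
$f_S=f$ on $\B$.

In any $W\equiv S$, the first letter $\ge c_i$ is $c_i$, an $a_i$ occurs there
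or later, and all letters above $c_i$ come after the last $a_i$. So $W$ contains
the subword $K_1\cdots K_r$, together with the letters of the $F_i$, those of
$F_{i+1}$ coming after $K_i$. The word $S$ is the shortlex least word with these
properties.
\end{note}

\subsection{Cardinality, Idempotents and Isomorphisms}

\begin{cor}\label{cor-chinese}
The idempotents of $\Ch(\A,\sigma)$ are the $e_\B$ with $\B\subseteq\A$, and
Theorem~\ref{thm-count} holds for $\Ch$.
\end{cor}

\begin{proof}
The order-preserving maps $f$ with $f(b)\le b$ on a chain of size $n$ encode the
Dyck paths of semi-length $n$, so the Catalan number counts them. If $W$ is an
idempotent of nonempty content $\B$, then $f_W=f_{WW}$ has the constant value
$\min\B$ on $\B$, and $\ev_\sigma(W)=\ev_\sigma(e_\B)$. The same holds for
$e_\B$ and its square, so $e_\B$ is the unique idempotent of content $\B$. For
$a<b$ we have $f_{e_ae_b}(b)=b$, so Lemma~\ref{lem-iso} applies.
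\end{proof}

\section{The \texorpdfstring{$\sigma$}{sigma}-Hypoplactic Monoids and the
Sylvester Family}\label{sec-four}

In this section, $\M$ is one of $\HP$, $\HS$, $\Sylv$ and $\MS$.

\subsection{Quotient Type}

Each of the four conditions \eqref{eq-swaps} satisfies (S1) and (S2) by
inspection. Theorem~\ref{thm-swap} therefore gives the following.

\begin{cor}\label{cor-four}
Theorem~\ref{thm-main}(iii) holds, and the four monoids are of type~2.
\end{cor}

Every metasylvester move is also a move of the other three monoids. This gives a
property known from~\cite[Proposition~3.10]{NT}.

\begin{lemma}\label{lem-pattern}
An irreducible word has no subword $aba$ with $a<b$.
\end{lemma}

\begin{proof}
Suppose that some letter above $a$ lies between two letters $a$. Let $y$ be the
first such letter and let $x\le a$ be the letter before it. Either $x=a$ occurs
again after the ascent $xy$, or $a\in(x,y)$ occurs on both sides of it. In both
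cases $xy$ can be swapped.
\end{proof}

\begin{cor}\label{cor-hp}
The hypoplactic monoid is of type~1.
\end{cor}

\begin{proof}
Suppose that a normal word has two runs of $b$, and let $x$ be the letter just
before the later one. Then $x<b$ by Lemma~\ref{lem-pattern}, and the earlier $b$
allows $xb$ to be swapped, a contradiction. So a normal word is an inflation of
a word without repeated letters. The latter is its normal form for $\sigma=2$,
and $\ev_\sigma$ gives the exponents.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\subsection{Idempotents and Isomorphisms}

\begin{prop}\label{prop-idem}
A normal word $W$ is idempotent if and only if
\begin{enumerate}[(a)]
\item the first occurrences of its letters come in decreasing order, and
\item $\sigma(b)-1$ divides $|W|_b$ for every $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $WW\equiv W$, so that (b) holds and $W=\red G(WW)$. For $a<b$ in
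$\cont(W)$, the word $WW$ has the subword $ba$. Neither the moves nor $\red$
destroy it, so $W$ has it too. By Lemma~\ref{lem-pattern}, no $a$ precedes the
first $b$ of $W$. This is (a).

Conversely, a word satisfying (a) and containing $b$ has the form $UbV$, with
all letters of $U$ greater than $b$. Metasylvester moves turn $bUbV$ into
$UbbV$, which again satisfies (a). Hence $WW$ is equivalent to the word obtained
from $W$ by adding $|W|_b$ letters to the first run of each $b$. By (b), this
word is equivalent to $W$.
\end{proof}

For $a<b$, the words $e_ae_b$ and $e_be_a$ are normal and satisfy (b), but only
the second satisfies (a). So Lemma~\ref{lem-iso} applies to all four monoids.

\subsection{Enumeration}

We build the normal words by inserting letters in increasing order. The
\emph{gaps} of a word $X$ are the positions before, between and after its
letters. Let $z$ be greater than all letters of $X$.

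\begin{lemma}\label{lem-insert}
Let $W$ be obtained by inserting powers of $z$ into gaps of $X$. Then $W$ is
irreducible if and only if $X$ is irreducible and no ascent $xz$ of $W$ can be
swapped.
\end{lemma}

\begin{proof}
By (S1), an ascent of $X$ that survives in $W$ can be swapped in $W$ exactly
when it can be swapped in $X$. If an ascent $xy$ can be swapped in $X$ and is
split by the insertion, then (S2) and (S1) allow $xz$ to be swapped in $W$.
\end{proof}

Let $X$ be irreducible, and call a gap \emph{open} if inserting one $z$ there
leaves the word irreducible. The initial gap is always open. By
\eqref{eq-swaps}, the gap after $x$ in $X=UxV$ is open exactly when
\begin{itemize}
\item for $\HP$ and $\HS$: this $x$ is the last occurrence of the largest letter
of $X$;
\item for $\Sylv$: all letters of $V$ are smaller than $x$;
\item for $\MS$: the words $Ux$ and $V$ have no common letter.
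\end{itemize}
In the last case we used Lemma~\ref{lem-pattern} to exclude a common letter
smaller than $x$.

No open gap lies inside a run. One inserted $z$ affects the swap of another only
for $\HP$, where any $z$ on the left allows it. Hence the normal words with
largest letter $z$ are obtained, once each, by taking a normal word $X$ on
smaller letters and filling a nonempty set of its open gaps with runs of $z$ of
length less than $\sigma(z)$. For $\HP$, this set must be a singleton.

By Proposition~\ref{prop-idem}, the result is idempotent exactly when $X$ is
idempotent, the initial gap is used, and the initial run has the unique length
for which $\sigma(z)-1$ divides the number of letters $z$.

\begin{cor}
Theorem~\ref{thm-count} holds for $\HP$, $\HS$, $\Sylv$ and $\MS$.
\end{cor}

\begin{proof}
Only the counts remain. Put $s=\sigma(z)$ and number the open gaps of $X$ from
$0$ to $m$. If $X$ is empty, then $m=0$ and there are $s-1$ insertions, of which
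one is idempotent. Below, idempotent insertions are counted for an idempotent
$X$.

For $\HP$ and $\HS$, a nonempty $X$ has two open gaps. This gives $2(s-1)$ and
$s^2-1$ insertions respectively, of which $1$ and $s$ are idempotent.

For $\Sylv$, let $j\le m$ be the last gap used. There are $(s-1)s^j$ such
insertions, of which $w(s,j)$ are idempotent. The open gaps of the new word are
the initial one, the one after the last $z$, and the old gaps $j+1,\dots,m$. So
$m$ becomes $m+1-j$.

For $\MS$, let $h$ and $h+j$ be the first and last gaps used. For a given
$j\le m$ there are $m+1-j$ choices of $h$, each with $(s-1)w(s,j)$ insertions.
The idempotent ones have $h=0$, and there are $w(s,j)$ of them. The open gaps
$h,\dots,h+j$ are replaced by the gap before the first $z$ and the gap after the
last $z$. So again $m$ becomes $m+1-j$.

In the last two cases, inserting $b_1,\dots,b_i$ with parameters
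$j_1,\dots,j_i$ leaves $m=m_i$. The constraints $j\le m$ then say that
$(j_1,\dots,j_n)\in J_n$. Multiplying the numbers of choices gives
Table~\ref{table-summary}.
\end{proof}

\begin{note}
Let us compare with the formulas of~\cite{AHMNT} for constant $\sigma=p$. The
sequences in $J_n$ with sum $t$ encode the lattice paths from $(0,0)$ to
$(n-1,t)$ that stay weakly below the diagonal. Their number is the ballot number
$C_{n-1,t}$. The sylvester sum is therefore
\[
\sum_t C_{n-1,t}\,p^t=\sum_k B_{n-1,k}\,(p-1)^k,
\]
where $B_{n,k}=\sum_t\binom tk C_{n,t}$ is Borel's triangle~\cite{CY}. For
$\MS$, each word of length $k$ that is normal for $\sigma=2$ has $(p-1)^k$
normal inflations. So our count, as a polynomial in $p-1$, has the coefficients
that~\cite{AHMNT} computes by a recurrence.

For the idempotents with $p=2$, read $j\in J_n$ as the out-degrees of a plane
forest in postfix order. With the weights $w(2,j_i)$, the generating series of
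trees and forests satisfy $T=x(1+T/(1-2T))$ and $F=1/(1-T)$. Writing $F=1+xS$
gives $S=1+xS+xS^2$. We recover the large Schr\"oder numbers $1,2,6,22,\dots$
for both $\Sylv$ and $\MS$.
\end{note}

\begin{note}
Two entries of Table~\ref{table-summary} correct apparent misprints
in~\cite{AHMNT}. The general hypoplactic cardinality in its Section~6.4 should
have the factors $\sigma(b)-1$ instead of $\sigma(b)$. The count of
hyposylvester idempotents in its Section~8.4 should have $\sigma(b)$ instead of
$\sigma(b)-1$. With these changes, both agree with that paper's own formulas for
$\sigma=2$.
\end{note}

\end{document}
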